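\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\pnk}{\pr^{n_1}\times\cdots\times\pr^{n_k}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ix}{I_{\X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[General points in multi-projective space]
{On the minimal free resolution of general points in multi-projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{points, multi-projective space, generators, Betti numbers}
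\subjclass[2020]{13D02, 13D40, 14N05}

\begin{abstract}
Let $\X$ be a set of $s$ general points in $\pnk$, in characteristic zero.
We show that $\Ix$ has the expected number of minimal generators in every
multi-degree once $s\geq C(\max n_l)^2$, where $C$ is an absolute constant.
Thus Van Tuyl's multi-projective form of the Ideal Generation Conjecture
holds for all but finitely many $s$ in each space. We then give a formula for
all the multi-graded Betti numbers of $\Ix$, and prove it for $k=2$ and all
large $s$. For arbitrary $k$ the formula is correct up to a bounded error, and
it is exact for almost all $s$ if no factor is a line. As a consequence, the
Minimal Resolution Conjecture holds for $s\gg0$ points in
$\pr^{n_1}\times\pr^{n_2}$ if and only if $n_1,n_2\leq2$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the generators and the syzygies of the ideal $\Ix$ of a set
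$\X$ of $s$ general points in $\pnk$.

For points in $\pr^n$ the subject is guided by two conjectures. The Ideal
Generation Conjecture (IGC) of Geramita and Orecchia \cite{GO} predicts the
number $\nu(\Ix)$ of minimal generators. Lorenzini's Minimal Resolution
Conjecture (MRC) \cite{L} predicts that there are no \emph{ghost terms}, that is,
no degree occurs in two consecutive steps of the minimal free resolution. The
MRC has counterexamples \cite{EPSW}, but Hirschowitz and Simpson \cite{HS}
proved both conjectures for $s\gg0$.

Much less is known when $k\geq2$. Giuffrida, Maggioni and Ragusa \cite{GMR}
found the resolution of general points in $\pr^1\times\pr^1$. Van Tuyl
\cite{VT} introduced an expected value $v=v(s;n_1,\ldots,n_k)$ for $\nu(\Ix)$.
He proved that $\nu(\Ix)\geq v$, with strict inequality for three points in
$(\pr^1)^3$, and asked when equality holds \cite[Question 5.8]{VT}. Ballico and
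Guardo \cite{BG} studied the generators when all $n_l\leq 2$. More recently,
Bailly-Hall et al.\ \cite{BH} needed a form of the MRC to construct virtual
resolutions, and it was open already in $\pr^1\times\pr^2$.

In Sections 2 and 3 we answer Van Tuyl's question for all but finitely many $s$
in each space. We prove that there is an absolute constant $N_0$ such that
\[
\nu(\Ix)=v(s;n_1,\ldots,n_k)\quad\text{whenever}\quad
s\geq\max\{N_0,\ 10^5(\max n_l)^2\}
\]
(Theorem \ref{main1}). The bound does not depend on $k$. It has to grow at least
linearly with $\max n_l$, because equality fails for $2n+1$ points in
$\pr^1\times\pr^n\times\pr^n$ for every $n$ (Theorem \ref{family}), as the
computations of \cite{VT} suggested.

In Section 4 we turn to the whole resolution. We define numbers $v_{p,j}$, which
depend only on $s$ and the $n_l$, and which bound the Betti numbers
$\beta_{p,j}$ of $\Ix$ from below. The difference is bounded independently of
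$s$. If all $n_l\geq2$, it vanishes for $s$ outside a set of density zero
(Theorem \ref{approx}). When $k=2$, the $v_{p,j}$ are read from the corners of a
staircase (Proposition \ref{corners}).

In Section 5 we prove that $\beta_{p,j}=v_{p,j}$ for all $p$ and $j$ when $k=2$
and $s\gg0$ (Theorem \ref{main2}). This is the analog of the
Hirschowitz--Simpson theorem for $\pr^{n_1}\times\pr^{n_2}$, but the answer is
different. The MRC holds for all large $s$ if $n_1,n_2\leq2$, and it fails for
all large $s$ otherwise (Corollary \ref{mrc}). We do not classify the
exceptions with $s$ small, and the bound on $s$ in Section 5 is not effective.

As in \cite{HS}, we translate these problems into interpolation problems for
vector bundles. The stationarity argument of \AA dlandsvik \cite{A}, Nenashev
\cite{N}, and Blomenhofer and Casarotti \cite{BC} solves them up to an error,
and our work lies in removing the error. For this we use specializations in the
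spirit of the differential Horace method \cite{AH,HS}. The difficulty for
$k\geq2$ is that the bundles can be unstable or barely stable, and need not be
highly twisted in every factor.

\section{Preliminaries}

We work over an algebraically closed field ${\bf k}$ of characteristic zero.
Set $Y=\pnk$ and $[k]=\{1,\ldots,k\}$, and let $R$ be the $\N^k$-graded
coordinate ring of $Y$. Let $e_1,\ldots,e_k$ be the standard basis of $\N^k$.
We write $|j|=\sum j_l$, $N(j)=\dim R_j$, $V_l=R_{e_l}$,
$G=\prod GL(V_l)$, and $x_+=\max\{x,0\}$. Unless stated otherwise, $\X$ consists
of $s\geq 1$ general points, so $\dim(\Ix)_j=(N(j)-s)_+$
\cite[Theorem 3.2]{VT}.

The minimal generators of degree $j$ are counted by the cokernel of
\[
\Phi_j:\bigoplus_l V_l\otimes(\Ix)_{j-e_l}\longrightarrow(\Ix)_j .
\]
Hence all the $\Phi_j$ have maximal rank if and only if $\nu(\Ix)$ equals
\[
v(s;n_1,\ldots,n_k)=\sum_{j\in\N^k}
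\Big(N(j)-s-\sum_l(n_l+1)\big(N(j-e_l)-s\big)_+\Big)_+ .
\]
This is the number in \cite[Theorem 5.2]{VT}. The degrees omitted there contain
no generators, so their terms vanish.

A \emph{$G$-bundle} is a $G$-equivariant vector bundle on $Y$. For a vector
bundle $E$, or a subsheaf of one, we put
\[
\delta_s(E)=h^0(E)-s\rk E,\qquad \mu(E)=h^0(E)/\rk E,
\]
and call $\mu(E)$ the \emph{slope}. Let $\kappa_s(E)$ be the dimension of the
space of sections of $E$ that vanish at $s$ general points. Then
$\kappa_s(E)\geq\delta_s(F)$ for every subsheaf $F\subseteq E$. We say that $E$
has \emph{maximal rank at $s$} if $\kappa_s(E)=\delta_s(E)_+$. Line bundles
always have maximal rank.

Let $\Omega_l$ be the pull-back of the cotangent bundle of $\pr^{n_l}$, and put
$\Omega^b=\bigotimes_l\Lambda^{b_l}\Omega_l$ for $0\leq b_l\leq n_l$. If $b\leq j$,
then by Bott's formula $\Omega^b(j)$ has no higher cohomology, and
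\begin{equation}\label{bott}
\mu(\Omega^b(j))=\prod_{l=1}^k\Big(\frac1{n_l!}
\prod_{\substack{-b_l\leq i\leq n_l-b_l\\ i\neq0}}(j_l+i)\Big).
\end{equation}
The $l$th factor lies between $\binom{j_l-b_l-1+n_l}{n_l}$ and
$\binom{j_l-b_l+n_l}{n_l}$. It equals the former if $b_l=n_l$ and the latter if
$b_l=0$, and it vanishes exactly when $b_l=j_l>0$. We call a $G$-bundle
\emph{admissible} of degree $j$ if it has a $G$-filtration whose quotients, its
\emph{constituents}, are of this form. Taking sections is exact on admissible
bundles.

A \emph{family of conditions} on a $G$-module $H$ is a $G$-equivariant algebraic
family of subspaces of $H^*$ over an irreducible base. The next two lemmas are
versions of the stationarity lemma \cite[Section 3]{BC}.

\begin{lemma}\label{stat}
Let $E$ be a vector bundle of rank $r$, and let $m,z\geq0$.
\begin{enumerate}
\item[$(i)$] Let $H\subseteq H^0(E)$ be a subspace. For some $0\leq i\leq r$,
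the sections in $H$ that vanish at $z+i$ general points generically generate a
saturated subsheaf $F$ which does not depend on the points.
\item[$(ii)$] Let $E$ be a $G$-bundle, with a (possibly zero) family of
conditions on $H^0(E)$. For some $0\leq i\leq r$, the sections that satisfy $m+i$
general conditions of the family and vanish at $z+i$ general points generically
generate a $G$-subbundle $F$.
\end{enumerate}
The points impose $(z+i)\rk F$ independent conditions on the sections of $F$
that lie in $H$, respectively satisfy the $m+i$ conditions.
\end{lemma}

\begin{proof}
Consider the span of these sections in the generic fiber of $E$. Its dimension
is non-increasing in $i$, so it is the same for $i$ and $i+1$ for some $i\leq r$.
For this $i$, adding one general point or condition does not change the span.
So neither does replacing a point or condition by a new general one. Replacing
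them all in turn, we find that the span is constant on a dense open set of
choices. In case $(ii)$ it is therefore $G$-invariant, and it defines a
subbundle because $G$ is transitive on $Y$. For the last statement, impose the
points one at a time. At each stage the remaining sections of $F$ generate $F$
at the next point.
\end{proof}

\begin{lemma}\label{indep}
Consider a family of conditions of dimension at most $c$ on $H$. If every
irreducible summand of $H$ has dimension greater than $(m+c)c$, then $m$ general
members of the family are linearly independent.
\end{lemma}

\begin{proof}
Let $A_i$ be the sum of $i$ general members, and let $A$ be one more. If the
statement fails, then $0\neq A\cap A_i=A\cap A_{i+1}$ for some $i<m+c$. As
above, $A\cap A_i$ does not depend on the $i$ members. It thus lies in $gA_i$ for
general $g\in G$. So $A_i$ contains a nonzero submodule of $H^*$, although
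$\dim A_i\leq(m+c)c$.
\end{proof}

\begin{lemma}\label{rado}
Let $\Gamma_1,\ldots,\Gamma_m$ be nonempty subsets which together span a vector
space $W^*$. For $A\subseteq[m]$ let $c(A)$ be the dimension of the span of
$\bigcup_{\alpha\in A}\Gamma_\alpha$. If $c$ is invariant under a transitive
group of permutations of $[m]$, then there are $\gamma_\alpha\in\Gamma_\alpha$
that span a space of dimension $\min\{m,\dim W\}$.
\end{lemma}

\begin{proof}
By the defect form of Rado's theorem \cite{R}, the largest possible dimension is
$\min_A(c(A)+m-|A|)$. This function of $A$ is submodular, so it has a unique
smallest minimizer. That set is invariant, hence equal to $\emptyset$ or $[m]$.
\end{proof}

\section{On the linear syzygies in a fixed degree}

We now fix $j$ and study the kernel of $\Phi_j$. Factors with $j_l=0$ play no
role, and $\Phi_j$ has zero source if $|j|\leq1$. So we assume that all
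$j_l\geq1$ and that $d:=|j|\geq2$. Write $N=N(j)$, $N_l=N(j-e_l)$ and
$\theta_l=N_l/N=j_l/(j_l+n_l)$. For $\emptyset\neq T\subseteq[k]$ set
\[
E_T=\ker\Big(\bigoplus_{l\in T}V_l\otimes\cO(j-e_l)\longrightarrow\cO(j)\Big),
\qquad r_T=\rk E_T=\sum_{l\in T}(n_l+1)-1 .
\]
The bundle $E_T$ contains $\bigoplus_{l\in T}\Omega_l(j)$ with quotient
$\cO(j)^{|T|-1}$, so it is admissible.

\begin{lemma}\label{subs}
$(i)$ If $F\neq0$ is a $G$-subbundle of $E_{[k]}$, then
$\bigoplus_{l\in T}\Omega_l(j)\subseteq F\subseteq E_T$ for some $T$.

$(ii)$ Every irreducible summand of $H^0(E_T)$ has dimension at least $N/3$.
\end{lemma}

\begin{proof}
$(i)$ Let $T$ be the set of $l$ for which $F\to V_l\otimes\cO(j-e_l)$ is
nonzero. Represent a point $P$ by vectors $p_l\in V_l^*$. The stabilizer of
$p_l$ in $GL(V_l)$ fixes no nonzero vector of $V_l$. It acts irreducibly on
$\ker p_l$, and trivially on $V_l/\ker p_l$ and on the other summands. Taking
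differences $gf-f$ with $f\in F_P$ shows that $F_P\supseteq\ker p_l$ for $l\in T$.

$(ii)$ By Pieri's rule the summands are copies of $R_j$ and the modules
$H^0(\Omega_l(j))$ with $j_l\geq2$. The latter have dimension
$Nn_l(j_l-1)/(j_l+n_l)\geq N/3$.
\end{proof}

The function $\sum_l(n_l+1)(N_l-t)_+-(N-t)$ decreases strictly from a positive
to a negative value on the interval $0\leq t\leq\max N_l$. Let $\rho N$ be its
zero there, so that
\begin{equation}\label{rho}
\sum_l(n_l+1)(\theta_l-\rho)_+=1-\rho .
\end{equation}
We set
\[
s_0=\lfloor\rho N\rfloor,\quad L=\{l\mid\theta_l>\rho\},\quad E=E_L,\quad
r=r_L,\quad Y_L=\prod_{l\in L}\pr^{n_l}.
\]
Keeping one term of \eqref{rho} gives $\rho\geq(j_l-1)/(j_l+n_l)$, and so
\begin{equation}\label{compare}
\frac{n_{l'}}{j_{l'}+n_{l'}}<1-\rho\leq\frac{n_l+1}{j_l+n_l}
\qquad\text{for all } l'\in L,\ l\in[k].
\end{equation}
Note that $\delta_s(E)=r(\rho N-s)$. If $F\neq0$ is a $G$-subbundle of $E$, then
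$E/F$ is filtered by the line bundles $\cO(j)$ and $\cO(j-e_l)$, $l\in L$. Hence
\begin{equation}\label{crit}
|\delta_s(E)|\leq r,\quad s\leq N_l\ \ (l\in L),\quad
\delta_s(F)\leq\delta_s(E)\qquad\text{for } s\in\{s_0,s_0+1\}.
\end{equation}

\begin{lemma}\label{reduce}
If $E$ has maximal rank at $s_0$ and at $s_0+1$, then $\Phi_j$ has maximal rank
for every $s$. In any case, $\Phi_j$ is injective for $s>s_0+r$.
\end{lemma}

\begin{proof}
The kernel of $\Phi_j$ on the summands with $l\in L$ is the space of sections of
$E$ vanishing on $\X$. For $s>s_0$ the other summands are zero, so the hypothesis
makes $\Phi_j$ injective. For $s\leq s_0$ it gives $\kappa_s(E)=\delta_s(E)$, so
the summands with $l\in L$ have an image of dimension $N-s$. For the last
statement, apply Lemma \ref{stat}$(ii)$ with no conditions and $z=s_0+1$. By
\eqref{crit} the resulting subbundle is zero.
\end{proof}

A \emph{line of type $J$} is a curve $C\cong\pr^1$ in $Y$ whose projection to
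$\pr^{n_l}$ is a linear embedding for $l\in J$ and is constant for $l\notin J$.
Put $d_J=\sum_{l\in J}j_l$. Suppose $T\subseteq L\subseteq J$, and let $B$ be the
kernel of $\bigoplus_{l\in T}V_l\to H^0(\cO_{\pr^1}(1))$. There is an exact
sequence
\[
0\longrightarrow B\otimes\cO_{\pr^1}(d_J-1)\longrightarrow E_T|_C
\stackrel{\tau}{\longrightarrow}\cO_{\pr^1}(d_J-2)\longrightarrow0,
\]
so $h^0(E_T|_C)=r_Td_J-1$. If a section $\sigma$ vanishes on $C$, then its
derivative $\nabla_{\!v}\sigma(P)$ is defined for $P\in C$ and $v\in T_PY$.

\begin{lemma}\label{restrict}
Suppose that $d_J\geq3$ and $H^0(E_T)\neq0$.
\begin{enumerate}
\item[$(i)$] The map $H^0(E_T)\to H^0(E_T|_C)$ is onto.
\item[$(ii)$] Let $J=[k]$, $N>(r+1)^2d^2$ and $P\in C$. On the sections of $E_T$
that vanish on $C$, the functionals $\tau(\nabla_{\!v}\sigma(P))$ span a space of
dimension at least $2$.
\end{enumerate}
\end{lemma}

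\begin{proof}
For $l\in J$ choose $x_l,y_l\in V_l$ restricting to a fixed basis $u,u'$ of
$H^0(\cO_{\pr^1}(1))$. Since $H^0(E_T)\neq0$, each $l\in T$ has a partner
$l'\in T$ with $j'=j-e_l-e_{l'}\geq0$. For $x\in V_l$ and $y\in V_{l'}$ put
$[x,y]=x\otimes y-y\otimes x$. Then $g[x,y]\in H^0(E_T)$ for $g\in R_{j'}$, and
$g|_C$ is an arbitrary form of degree $d_J-2$. Also $\tau[x_l,y_{l'}]$ is a
nonzero constant.

$(i)$ It remains to obtain the sections of $B\otimes\cO_{\pr^1}(d_J-1)$. The space
$B$ is spanned by the forms $\xi\in V_l$ vanishing on $C$ and the differences
$\zeta=x_l-x_{l'}$ and $\zeta'=y_l-y_{l'}$. The elements
\[
[\xi,x_{l'}],\quad[\xi,y_{l'}],\quad[x_l,x_{l'}],\quad[y_l,y_{l'}],\quad
[x_l,y_{l'}]-[x_{l'},y_l]
\]
restrict to $\xi\otimes u$, $\xi\otimes u'$, $\zeta\otimes u$, $\zeta'\otimes u'$
and $\zeta\otimes u'+\zeta'\otimes u$. Their multiples by $u$ and $u'$ span
$B\otimes H^0(\cO_{\pr^1}(2))$, which suffices since $d_J\geq3$.

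$(ii)$ We have $N(j')\geq N/(r+1)^2>d^2$. So the product $Y'$ of the factors on
which $j'$ is positive has dimension at least $3$. The image of $C$ in $Y'$ is cut
out by linear forms and by bilinear forms $x_iy_{i'}-y_ix_{i'}$. Thus the
differentials at $P$ of the forms $g\in R_{j'}$ vanishing on $C$ span a space of
dimension $\dim Y'-1\geq2$. Now take $\sigma=g[x_l,y_{l'}]$.
\end{proof}

The next lemma trades $d_J$ points for a line and one scalar condition, which we
are free to choose.

\begin{lemma}\label{special}
Let $H\subseteq H^0(E)$ be a subspace, and let $C$ be a line of type
$J\supseteq L$ with $d_J\geq2$. Let $P\in C$ and $v\in T_PY$. The sections in $H$
that vanish at $d_J$ general points of $Y$ form a space of dimension at most
\[
\dim\{\sigma\in H\mid\sigma|_C=0,\ \tau(\nabla_{\!v}\sigma(P))=0\}.
\]
\end{lemma}

\begin{proof}
Take distinct points $P=P_1,P_2,\ldots,P_{d_J}$ on $C$. The map
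$H^0(E|_C)\to\bigoplus E_{P_i}$ is injective. Its image is defined by one
equation $\sum c_i\tau(\sigma(P_i))=0$, in which every $c_i\neq0$. Trivialize $E$
near $P$, and move $P$ along an arc with parameter $t$ and tangent vector $v$. In
the evaluation matrix, replace one of the rows involved in this equation by the
corresponding combination of rows, divided by $t$. This does not change the
kernel for $t\neq0$. At $t=0$ the kernel is the displayed space, so the result
follows by semicontinuity.
\end{proof}

\section{On the value of $\nu(\Ix)$ for general points}

We keep the notation of Section 2. Lemma \ref{stat} computes $\kappa_s(E)$ up to
an error, and we use enough lines for their free conditions to absorb this error.

\begin{theorem}\label{criterion}
If $d\geq3$ and $N\geq20r^3d^2$, then $\Phi_j$ has maximal rank for every $s$.
\end{theorem}

\begin{proof}
Let $s\in\{s_0,s_0+1\}$, and set $\delta=\delta_s(E)$, $m=2r^2d$ and $z=s-md$. By
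Lemma \ref{subs}$(ii)$ we have $s\geq N/(3r)-1$, so $z\geq r$.

We use two families of conditions, both attached to lines $C$ of type $[k]$. A
\emph{$0$-condition} requires $\sigma|_C=0$. A \emph{$2$-condition} requires in
addition that $\tau(\nabla_{\!v}\sigma(P))=0$ for two vectors $v$ at a point
$P\in C$. Let $c_g(F)$ be the rank of a general $g$-condition on $H^0(F)$. If
$H^0(E_T)\neq0$, then $c_g(E_T)=r_Td-1+g$ by Lemma \ref{restrict}. Moreover,
\[
(m+r+rd+1)(rd+1)\leq\tfrac{16}{3}r^3d^2<N/3 ,
\]
so $m+r$ general $g$-conditions are independent on $H^0(E_T)$ by Lemma
\ref{indep}.

\smallskip\noindent
{\it Step 1.} Suppose that Lemma \ref{stat}$(ii)$ produces $F\neq0$ from
$m'\leq m+r$ general $g$-conditions and $z'\leq z+r$ points. We claim that
$F=E_T$ for some $T\subseteq L$.

By Lemma \ref{subs}, $E_T/F\cong\cO(j)^q$ for some $T$. The sections satisfying
all the conditions form a space of dimension at least
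$\delta_{z'}(E_T)-m'c_g(E_T)$. They all lie in $H^0(F)$, where the $m'$ conditions
are again independent by Lemma \ref{indep}. So this dimension equals
$\delta_{z'}(F)-m'c_g(F)$, and
\begin{equation}\label{q}
q(N-z')\leq m'\big(c_g(E_T)-c_g(F)\big).
\end{equation}
If $j_l=1$ for some $l\in T$, then $z'\leq s\leq N_l\leq N/2$. The right side of
\eqref{q} is at most $m'(rd+1)\leq4r^3d^2<N/2$, so $q=0$.

Otherwise Lemma \ref{restrict}$(i)$ applies to each $\Omega_l(j)=E_{\{l\}}$ with
$l\in T$. Hence $H^0(F)\to H^0(F|_C)$ is onto, and
$c_g(E_T)-c_g(F)\leq q(d+1)+2$. But
\[
z'+m'(d+3)\leq s+11r^2d<N,
\]
because $N-s\geq N-N_l\geq N/(d+1)\geq15r^3d$. Again $q=0$.

\smallskip
Now choose general lines $C_1,\ldots,C_m$ and a set $Z$ of $z$ general points.
Let $H_T$ be the space of sections of $E_T$ vanishing on the lines. Let
$W\subseteq H_L$ be the subspace of those that also vanish on $Z$.

\smallskip\noindent
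{\it Step 2.} We show that $\dim W=\delta+m$. Apply Lemma \ref{stat}$(ii)$ to the
$0$-conditions, starting from $(m,z)$. Then $F\neq0$, since
\[
\delta_{z+r}(E)-(m+r)(rd-1)=\delta+m+r-r^2(d+1)>0 .
\]
So $F=E_T$, and $Z$ imposes independent conditions on $H_T$. Since $H^0(E_T)$
maps onto $\bigoplus_\alpha H^0(E_T|_{C_\alpha})$, the snake lemma gives
\[
H_L/H_T\cong\bigoplus_{l\in L\setminus T}V_l\otimes
(I_{C_1\cup\cdots\cup C_m})_{j-e_l}.
\]
Each graded piece on the right has dimension at least $N_l-md\geq z$, so $Z$
imposes independent conditions on it. Hence $Z$ imposes $rz$ independent
conditions on $H_L$, and $\dim W=\delta_z(E)-m(rd-1)=\delta+m$.

\smallskip\noindent
{\it Step 3.} Apply Lemma \ref{stat}$(ii)$ to the $2$-conditions, starting from
$(m-r,z-r)$. If $F=E_T$, then by \eqref{crit} the sections that generate it form
a space of dimension at most
\[
\delta_{z-r}(E_T)-(m-r)(r_Td+1)\leq2r+r^2(d+1)-m\leq0 .
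\]
So $F=0$. Let $\Gamma_\alpha\subseteq W^*$ be the set of functionals
$\tau(\nabla_{\!v}\sigma(P))$ with $P\in C_\alpha$. We have just shown that the
$\Gamma_\alpha$ span $W^*$.

The lines are general, so Lemma \ref{rado} applies with the full symmetric group.
It gives one functional on each line, such that their common kernel in $W$ has
dimension $(\dim W-m)_+=\delta_+$. Applying Lemma \ref{special} $m$ times, we get
$\kappa_s(E)\leq\delta_+$. Lemma \ref{reduce} completes the proof.
\end{proof}

When $Y_L$ is a surface, $N$ may grow only like $d^2$, and we need a variant.

\begin{lemma}\label{surface}
There is an absolute constant $d_0$ such that $\Phi_j$ has maximal rank for every
$s$ whenever $\dim Y_L=2$ and $d_L\geq d_0$.
\end{lemma}

\begin{proof}
Here $Y_L$ is $\pr^2$ or $\pr^1\times\pr^1$, and $r\leq3$. Write $Y=Y_L\times Y''$,
put $h=\sum_{l\in L}e_l$, and let $M$ be the number of monomials on $Y''$ of
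degree $(j_l)_{l\notin L}$. Let $s\in\{s_0,s_0+1\}$. By \eqref{compare},
$j_l\geq d_L/3$ for $l\in L$, and so $s\geq Md_L^2/81-1$.

Choose general points $y_1,\ldots,y_M\in Y''$ and general curves
$C_1,\ldots,C_{13}\subseteq Y_L$ of class $h$. Apply Lemma \ref{special} to the
$M$ lines $C_1\times\{y_i\}$, with $v$ transverse to $C_1\times Y''$. A section
vanishing on these lines is the equation of $C_1$ times a section $\sigma'$ of
$E(-h)$, and the scalar conditions become $\tau(\sigma'(P,y_i))=0$. Repeat this
with $C_2$ and $E(-h)$, and so on, always taking $P$ on only one of the curves.

We arrive at $E'=E(-13h)$, in degree $j'=j-13h$, with $z\geq s-13Md_L\geq r$
general points left and with $13M$ scalar conditions. Counting sections on the
lines gives
\[
\delta_z(E')=\delta_s(E)+13M,\qquad N(j'-e_l)-z=N_l-s\geq0\quad(l\in L).
\]
Let $W$ be the space of sections of $E'$ vanishing at the $z$ points. Since
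$\delta_{z+r}(E')\geq13-r-r^2>0$, Lemma \ref{stat}$(ii)$ gives a $G$-subbundle
$F\neq0$ on which the points are independent. The quotient $E'/F$ is filtered by
line bundles with at least $z$ sections. Hence $\dim W=\delta_z(E')$.

Next apply Lemma \ref{stat}$(ii)$, starting from $(1,z-r)$, to the conditions
``$\tau(\sigma)=0$ on $C\times Y''$'' with $C$ of class $h$. Suppose the resulting
$F$ is nonzero. It contains some $\Omega_l(j')$, so by Lemma \ref{restrict}$(i)$
one such condition has rank at least $M(d_L-27)$ on $H^0(F)$. For large $d_L$
this exceeds $\delta_{z-r}(F)\leq13M+12$, a contradiction. So $F=0$, and the
available scalar conditions span $W^*$. Permutations of the $C_\alpha$ and of the
$y_i$ act transitively on the $13M$ lines, so Lemma \ref{rado} gives
$\kappa_s(E)\leq\delta_s(E)_+$.
\end{proof}

We come to our first main result.

\begin{theorem}\label{main1}
There is an absolute constant $N_0$ with the following properties. Let $\X$ be a
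set of $s$ general points in $\pnk$, and let $n=\max n_l$.
\begin{enumerate}
\item[$(i)$] If $|j|\geq5$ and $N(j)\geq N_0$, then $\Phi_j$ has maximal rank.
\item[$(ii)$] If $s\geq\max\{N_0,10^5n^2\}$, then every $\Phi_j$ has maximal rank,
and so $\nu(\Ix)=v(s;n_1,\ldots,n_k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\rho\geq(j_l-1)/(j_l+n_l)$, we have $\theta_l\leq2\rho$ if $j_l\geq2$.
Keeping two terms of \eqref{rho} and using $(n_l+1)\theta_l\geq1$ gives
$\rho(n_l+n_{l'}+2)>1$ for $l\neq l'$. So $\theta_l\leq2\rho$ also holds for all
but at most one of the $l$ with $j_l=1$. As $N\geq\prod\theta_l^{-j_l}$, we get
$1/\rho\leq2N^{1/(d-1)}$. Therefore
\begin{equation}\label{size}
n_l+1<j_l/\rho\leq2j_lN^{1/(d-1)}\quad(l\in L),\qquad r<d/\rho .
\end{equation}

$(i)$ If $\dim Y_L=1$, then $E$ is a line bundle and we are done. By Lemma
\ref{surface} we may assume that $\dim Y_L\geq3$ or $d_L<d_0$. We check the
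hypothesis of Theorem \ref{criterion} for large $N$. If $5\leq d\leq10$, then
\eqref{size} gives $r^3d^2=O(N^{3/4})$.

Let $d\geq11$. For $l\in L$ we have $n_l+1\leq20N^{1/10}$. This follows from
\eqref{size} if $j_l\leq10$, and from $N\geq\binom{n_l+10}{10}$ otherwise. Next,
$j_l\leq3N^{1/3}$ for all $l$ once $N$ is large. This is clear if $n_l\geq3$. If
$n_l\leq2$, then \eqref{compare} gives $(j_{l'}+n_{l'})/n_{l'}>j_l/3$ for all
$l'\in L$. Hence $N\geq(j_l/3)^{\dim Y_L}$, and $j_l<3(d_0+1)$ if $d_L<d_0$.
Since $k\leq\log_2N$, we obtain
\[
r^3d^2=O\big(N^{29/30}(\log N)^5\big),
\]
with an absolute implied constant.

$(ii)$ Suppose that $\Phi_j$ does not have maximal rank. Then $N>s$, so $d\leq4$
by $(i)$, and $d\geq3$ because $N>(n+1)^2$. Thus $r<8n$. By Lemma \ref{reduce},
$s_0\geq s-r\geq1280r^2\geq20r^2d^3$. Now \eqref{size} gives
$N\geq s_0/\rho>s_0r/d\geq20r^3d^2$, contradicting Theorem \ref{criterion}.
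\end{proof}

The constant $N_0$ is effectively computable. Part $(i)$ says that, after
discarding the factors with $j_l=0$, there are only finitely many exceptions of
total degree at least $5$ among all multi-projective spaces. In total degree $3$
there are infinitely many. The following result answers the first part of
\cite[Question 5.8]{VT}; the case $n=1$ is \cite[Theorem 5.6]{VT}.

\begin{theorem}\label{family}
If $\X$ is any set of $2n+1$ points in $\pr^1\times\pr^n\times\pr^n$ with the
maximal Hilbert function, then $\nu(\Ix)>v(2n+1;1,n,n)$.
\end{theorem}

\begin{proof}
The source of $\Phi_{(1,1,1)}$ has dimension $2n^2+2n+2$, and its target has
dimension $2n^2+2n+1$. So it suffices to find two independent elements of the
kernel, and by semicontinuity we may take $\X$ general. Let
$f=x_0A_0+x_1A_1$ and $g=x_0B_0+x_1B_1$ span $(\Ix)_{(1,1,0)}$ and
$(\Ix)_{(1,0,1)}$, and set $D=A_0B_1-A_1B_0$. A reducible form of degree $(1,1,0)$
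vanishes at no more than $n+1$ general points. So $A_0,A_1$ are independent, and
$D\neq0$. The identities
\[
x_0D=B_1f-A_1g,\qquad x_1D=A_0g-B_0f
\]
show that $D\in\Ix$, and they are the two required syzygies.
\end{proof}

\section{On the expected Betti numbers}

Let $\beta_{p,j}=\dim\operatorname{Tor}^R_p(\Ix,{\bf k})_j$, where now $j\in\N^k$
is arbitrary. Set
\[
\Delta=\{a\in\N^k\mid a_l\leq n_l+1\text{ for all } l,\ N(j-a)>s\}.
\]
Let $K$ be the subcomplex of the Koszul complex on $Y$ with terms
\[
K_p=\bigoplus_{a\in\Delta,\ |a|=p}
\Lambda^{a_1}V_1\otimes\cdots\otimes\Lambda^{a_k}V_k\otimes\cO(j-a),
\]
and let $\cH_p$ be its $p$th homology sheaf. The bundle
$\Lambda^cV_l\otimes\cO(-ce_l)$ is an extension of $\Lambda^{c-1}\Omega_l$ by
$\Lambda^c\Omega_l$. So all $G$-subquotients of $K_p$, including $\cH_p$, are
admissible, and their constituents have $|b|\leq p$. Their ranks are at most
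$2^{\sum(n_l+1)}$.

The evaluation map $H^0(K)\to K|_{\X}$ is onto, and its kernel is the degree $j$
part of the Koszul complex of $\Ix$. Its source and target have homology
$H^0(\cH_p)$ and $\cH_p|_{\X}$. The long exact sequence gives
\begin{equation}\label{betti}
\beta_{p,j}=\kappa_s(\cH_p)+\kappa_s(\cH_{p+1})-\delta_s(\cH_{p+1}).
\end{equation}
The bundles $\cH_p$ may have subbundles with too many sections, and the expected
value must take these into account.

\begin{definition}
For a $G$-bundle $E$, let $f_s(E)$ be the maximum of $\delta_s(F)$ over all
$G$-subbundles $0\subseteq F\subseteq E$. The \emph{expected Betti numbers} are
\[
v_{p,j}=f_s(\cH_p)+f_s(\cH_{p+1})-\delta_s(\cH_{p+1}).
\]
\end{definition}

For saturated subsheaves $F,F'$, write $F\vee F'$ for the saturation of $F+F'$.
Then
\begin{equation}\label{super}
\delta_s(F\cap F')+\delta_s(F\vee F')\geq\delta_s(F)+\delta_s(F').
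\end{equation}
So there is a largest subsheaf maximizing $\delta_s$, and it is $G$-invariant.
Thus $f_s(E)$ is also the maximum of $\delta_s$ over all subsheaves of $E$.

\begin{lemma}\label{coarse}
Let $\cH$ be admissible of rank $r$. Then $0\leq\kappa_s(\cH)-f_s(\cH)\leq r^2$.
If $s\geq r$ and $\kappa_s(\cH)>f_s(\cH)$, then $\cH$ has a $G$-subquotient $E$
with
\[
\kappa_s(E)>f_s(E),\qquad -r^2\leq\delta_s(E)\leq f_s(E)\leq r^2 .
\]
\end{lemma}

\begin{proof}
Lemma \ref{stat}$(ii)$ gives $t'\in[s,s+r]$ and a $G$-subbundle $F'$ with
$\kappa_{t'}(\cH)=\delta_{t'}(F')$. Hence
$f_s(\cH)\leq\kappa_s(\cH)\leq\kappa_{t'}(\cH)+r^2\leq f_s(\cH)+r^2$.

In the same way we get $t\in[s-r,s]$ and $F\supseteq F'$ with
$\kappa_t(\cH)=\delta_t(F)$. Put $E=F/F'$. Since $F$ maximizes $\delta_t$ and $F'$
maximizes $\delta_{t'}$, we have $\delta_t(E)\geq0$ and $f_{t'}(E)=0$. This gives
the bounds. The sections of $\cH$ vanishing on $\X$ lie in $F$, and $\X$ imposes
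independent conditions on $F'$. So $\kappa_s(\cH)=\delta_s(F')+\kappa_s(E)$, while
$f_s(\cH)\geq\delta_s(F')+f_s(E)$.
\end{proof}

\begin{theorem}\label{approx}
Fix $n_1,\ldots,n_k$. For all $s$, $p$ and $j$,
\[
0\leq\beta_{p,j}-v_{p,j}\leq2\cdot4^{\sum(n_l+1)}.
\]
If all $n_l\geq2$, then $\beta_{p,j}=v_{p,j}$ for all $p$ and $j$, except for
$O(S^{1/2}(\log S)^{k-1})$ of the integers $s\leq S$.
\end{theorem}

\begin{proof}
The first statement follows from \eqref{betti} and Lemma \ref{coarse}. By the same
lemma, equality can fail in degree $j$ only if $s$ is bounded or is within a
bounded distance of the slope of an admissible bundle of degree $j$ and bounded
rank. So each $j$ accounts for a bounded number of values of $s$.

Let $i_l=(j_l-n_l-1)_+$. If $N(i)>s$, then $K$ is a tensor product of complexes, one
of which is exact. So only the $j$ with $N(i)\leq S$ matter. Since
$N(i)\geq2^{-k}\prod(i_l+1)^2$, there are $O(S^{1/2}(\log S)^{k-1})$ of them.
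\end{proof}

For $k=2$ we can make $v_{p,j}$ completely explicit. Let $b\in\Delta$ with
$b_l\leq n_l$. We call $b$ an \emph{outer corner}, of level $|b|$, if
$b+e_1,b+e_2\notin\Delta$. We call it an \emph{inner corner}, of level $|b|+1$, if
$b+e_1,b+e_2\in\Delta$ and $b+e_1+e_2\notin\Delta$. An inner corner $b$ is
\emph{linked} to $b+e_l$ if the latter is an outer corner. A set of corners is
\emph{closed} if, with each inner corner, it contains the outer corners linked to
it. Finally, put
\[
\delta(b)=\delta_s(\Omega^b(j))=
\prod_{l=1}^2\binom{j_l-1}{b_l}\binom{j_l+n_l-b_l}{j_l}
-s\binom{n_1}{b_1}\binom{n_2}{b_2}.
\]

\begin{proposition}\label{corners}
Let $k=2$. The constituents of $\cH_p$ are the $\Omega^b(j)$ with $b$ a corner of
level $p$, each occurring once. Its $G$-subbundles correspond to the closed sets of
such corners. Thus $\delta_s(\cH_p)$ is the sum of $\delta(b)$ over the corners of
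level $p$, and $f_s(\cH_p)$ is the largest sum over a closed set of them.
\end{proposition}

\begin{proof}
At a point represented by $p_l\in V_l^*$, write $V_l=\ker p_l\oplus{\bf k}x_l$
with $p_l(x_l)=1$. The differential is contraction with $p_1+p_2$. So the fiber of
$K$ is the direct sum over $b$ of
$\Lambda^{b_1}\ker p_1\otimes\Lambda^{b_2}\ker p_2$ tensored with a subcomplex of
$\Lambda(x_1,x_2)$. This subcomplex contains $1,x_1,x_2,x_1\wedge x_2$ according as
$\Delta$ contains $b,b+e_1,b+e_2,b+e_1+e_2$. Its homology is spanned by $1$ at an
outer corner and by $x_1-x_2$ at an inner corner, and is zero otherwise.

The resulting summands are distinct irreducible representations of a Levi subgroup
of the stabilizer of the point. The unipotent radical adds elements of $\ker p_l$
to $x_l$. Its Lie algebra therefore maps the summand of an inner corner onto those
of the linked outer corners, and kills the summands of outer corners.
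\end{proof}

In contrast with \cite{HS}, the expected resolution usually has ghost terms.

\begin{theorem}\label{ghost}
Let $k\geq2$ and $n_1\geq3$. For every sufficiently large $s$ there is a degree
$j$ with $\beta_{1,j}\beta_{2,j}\neq0$.
\end{theorem}

\begin{proof}
We use degrees $(j_1,j_2,0,\ldots,0)$, so we may take $k=2$. Start with the largest
multiple $j$ of $(4n_1+1,2n_2)$ for which $N(j)\leq s$. The quantity
$x=j_1\log(N(j)/s)$ is then non-positive, and bounded as $s\to\infty$. For bounded
$a$, and after any bounded change of $j$,
\[
j_1\log\big(N(j)/N(j-a)\big)=n_1a_1+(2n_1+\tfrac12)a_2+o(1).
\]
Thus adding $(-2,1)$ to $j$ increases $x$ by $\frac12+o(1)$. After a bounded number
of such steps, $2n_1+2.2\leq x\leq2n_1+2.8$. Since $n_1\geq3$, we then have
$\Delta=\{(0,0),(1,0),(2,0),(0,1)\}$.

The corners of level $1$ are $(0,0)$ and $(0,1)$, and
$\delta_s(\cH_1)=(n_2+1)(N(j-e_2)-s)>0$. The only corner of level $2$ is $(2,0)$,
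and $\mu(\cH_2)=N(j-2e_1)(j_1-2)/j_1$. This exceeds $s$ because $x\geq2n_1+2.2$.
Now use $\beta_{p,j}\geq\delta_s(\cH_p)$.
\end{proof}

\begin{example}
For $120$ points in $\pr^3\times\pr^1$ and $j=(8,1)$, the set $\Delta$ is the one
above. We get $\beta_{1,j}\geq2(165-120)=90$ and
$\beta_{2,j}\geq378-3\cdot120=18$.
\end{example}

\section{On the resolution of a large number of points}

This section is devoted to our second main result.

\begin{theorem}\label{main2}
Fix $n_1,\ldots,n_k$, and let $\X$ be a set of $s\gg0$ general points.
\begin{enumerate}
\item[$(i)$] If $k=2$, then $\beta_{p,j}=v_{p,j}$ for all $p$ and $j$.
\item[$(ii)$] For any $k$, $\beta_{p,j}=v_{p,j}$ for all $j$ and all
$p\leq\min n_l-2$.
\end{enumerate}
\end{theorem}

We argue with a sequence of counterexamples in which $s\to\infty$. From now on,
all objects are sequences, and ranks are bounded. We fix a non-principal
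ultrafilter on the index set, and every statement is meant to hold on a member of
the ultrafilter. This replaces repeated passage to subsequences. In particular,
each $j_l$ is constant or tends to infinity. Let $Y_\infty$ be the product of the
factors with $j_l\to\infty$. We drop the subscript $s$.

Call an admissible bundle $E$ \emph{critical} if $\delta(E)$ and $f(E)$ are
bounded. Call a saturated subsheaf $F$ of such an $E$ \emph{tight} if $\delta(F)$
is bounded. By \eqref{super} the tight subsheaves form a modular lattice of finite
length. \emph{Minimal} and \emph{maximal} will refer to its nonzero and its proper
elements. The \emph{socle} is the join of the minimal elements, and the
\emph{radical} is the intersection of the maximal ones. Both are fixed by every
sequence of elements of $G$, so they are $G$-subbundles. As in any modular lattice
of finite length, the socle is $E$ if and only if the radical is $0$.

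We say that $E\neq0$ is \emph{$G$-simple} if its only tight $G$-subbundles are $0$
and $E$. It then equals its socle. In the next three lemmas, $E$ is critical and
$\dim Y_\infty\geq2$.

\begin{lemma}\label{sep}
If $\xi\subseteq Y$ is a subscheme of bounded length that embeds in $Y_\infty$, then
$H^0(E)\to H^0(E|_\xi)$ is onto.
\end{lemma}

\begin{proof}
Let $h$ be the sum of the $e_l$ with $j_l\to\infty$. It suffices to show that
$E(-ch)$ is globally generated for each constant $c$. Its sections generate a
$G$-subbundle $B$, and the constituents of $E(-ch)/B$ have no sections. By
\eqref{bott}, each of them has $b_l=j_l>0$ for some $l$ with $j_l$ constant. So
$E/B(ch)$ has no sections either, and $\delta(B(ch))=\delta(E)+s(\rk E-\rk B)$.
Since $f(E)$ is bounded, $B=E(-ch)$.
\end{proof}

\begin{lemma}\label{split}
If $E$ equals its socle, then it is a direct sum $S_1\oplus\cdots\oplus S_t$ of
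minimal tight subsheaves. If $E$ is $G$-simple, then the $S_i$ are isomorphic, and
$E\cong U\otimes S_1$ equivariantly for $\prod SL(V_l)$, where $U$ is an
irreducible representation of dimension $t$.
\end{lemma}

\begin{proof}
Choose minimal tight subsheaves such that $\bigoplus S_i\to E$ is generically an
isomorphism. The image of $H^0(E)$ in the sections of the cokernel has dimension at
most $\delta(E)-\sum\delta(S_i)$, which is bounded. The $S_i$ are reflexive, so if
the cokernel is nonzero, its support contains a divisor. That divisor contains
arbitrarily many points with distinct images in $Y_\infty$, contradicting Lemma
\ref{sep}. So $E=\bigoplus S_i$.

Let $A$ be the kernel and $B$ the saturated image of a nonzero map $S_i\to S_{i'}$.
Both are tight, since $\delta(S_i)\leq\delta(A)+\delta(B)$. So the map is generically
an isomorphism, and it is an isomorphism by the preceding argument. Thus $\End(E)$
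is a product of matrix algebras. The connected group $G$ fixes its central
idempotents. If $E$ is $G$-simple, it follows that $\End(E)=\End(U)$ with
$\dim U=t$. The action of the simply connected group $\prod SL(V_l)$ on $\End(U)$
lifts to $U$, and this gives the decomposition. A proper nonzero subrepresentation
of $U$ would give a proper nonzero tight $G$-subbundle.
\end{proof}

\begin{lemma}\label{exact}
We have $\kappa(E)=f(E)$ in each of the following cases.
\begin{enumerate}
\item[$(a)$] $E$ equals its socle.
\item[$(b)$] There is a tight $G$-subbundle $F$ such that $F$ and $Q=E/F$ are
$G$-simple, $\delta(F)<0<\delta(Q)$, and $F$ is the only minimal or the only
maximal tight subsheaf of $E$.
\end{enumerate}
If $E$ is $G$-simple, then it has maximal rank at $s$.
\end{lemma}

\begin{proof}
Let $S$ run over the summands of $E$ in case $(a)$, and of $F$ and $Q$ in case $(b)$,
given by Lemma \ref{split}. Let $c$ be an integer bounding $|\delta|$ on all these
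bundles. Put
\[
r=\rk E,\qquad m=c+r+1,\qquad u=c+(m+c+3r)r .
\]
Choose germs of smooth surfaces at points $P_1,\ldots,P_m$ which embed disjointly
in $Y_\infty$, and let $\mathfrak m_\alpha$ be their maximal ideals. Let $\eta$ be
the scheme defined on these germs by the $\mathfrak m_\alpha^u$. Put
$J_\alpha=\mathfrak m_\alpha^u/\mathfrak m_\alpha^{u+1}$, a space of dimension $u+1$.

A tuple $\psi$ of nonzero functionals $\psi_\alpha\in J_\alpha^*$ defines a scheme
$\eta_\psi\supseteq\eta$, whose ideal at $P_\alpha$ is the preimage of
$\ker\psi_\alpha$. Let $Z$ be a set of $z=s-\operatorname{length}(\eta)-m$ general
points. Then $\xi=\eta_\psi\cup Z$ has length $s$. It is a limit of reduced schemes,
because every finite subscheme of a smooth surface is one \cite{F}. So it suffices
to bound the space of sections vanishing on $\xi$.

For any of our bundles $B$, let $H_B$ be the space of sections vanishing on $\eta$.
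By Lemma \ref{sep}, $\dim H_B=\delta(B)+(z+m)\rk B$, and in case $(b)$ the sequence
$0\to H_F\to H_E\to H_Q\to0$ is exact. Below we apply Lemma \ref{stat}$(i)$ only
with $s-O(1)$ points, so the subsheaves that it produces are tight.

\smallskip\noindent
{\it Step 1.} The set $Z$ imposes independent conditions on $H_B$, and no nonzero
element of $H_B$ vanishes at $z+m+c+r$ general points.

It is enough to treat $B=S$, where Lemma \ref{stat}$(i)$ can only produce $0$ or
$S$. Starting from $z$ points it produces $S$, since $\delta(S)+(m-r)\rk S>0$.
Starting from $z+m+c$ points it produces $0$, since $\delta(S)-c\rk S\leq0$.

\smallskip\noindent
{\it Step 2.} A section $w\in H_B$ has a leading term
$w_\alpha\in B_{P_\alpha}\otimes J_\alpha$. Let $W_B\subseteq H_B$ be the subspace
vanishing on $Z$. Suppose that $w\in W_B$ and that $\lambda(w_\alpha)=0$ for some
$\alpha$ and some nonzero $\lambda\in B_{P_\alpha}^*$. We claim:
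\begin{enumerate}
\item if $B=S$, then $w=0$;
\item if $B=E$ and $F$ is the only maximal tight subsheaf, then $w\in H^0(F)$;
\item if $B=E$, $F$ is the only minimal tight subsheaf, and $\lambda|_F\neq0$, then
$w=0$.
\end{enumerate}

First fix $\lambda$. By Lemma \ref{sep}, the equation $\lambda(w_\alpha)=0$ defines
a subspace $H_\lambda\subseteq H_B$ of codimension $u+1$. Apply Lemma
\ref{stat}$(i)$ to $H_\lambda$, starting from $z-2r$ points. It produces a tight
subsheaf $F'$ with
\[
\dim\big(H_\lambda\cap H^0(F')\big)\geq(z-2r)\rk F' .
\]
By the choice of $u$, $F'\neq B$. So $F'=0$ in case (1), and $F'\subseteq F$ in case
(2). In case (3), if $F'\neq0$ then $F'\supseteq F$. By Step 1 for $Q$, the left
side is then at most
\[
\dim H_F-(u+1)+(z+m+c+r)\rk(F'/F)<(z-2r)\rk F' .
\]
Hence $F'=0$. So for each $\lambda$ the claim holds with $z-r$ general points in
place of $Z$.

Now suppose that for general $Z$ the claim fails for some $\lambda$ depending on $Z$.
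Up to scalars, $\lambda$ varies in dimension less than $r$. So for some fixed
$\lambda$ the claim fails on a subvariety of $Y^z$ of codimension less than $r$.
Such a subvariety dominates the product of some $z-r$ of the factors. Indeed, in its
successive projections to $Y,Y^2,\ldots,Y^z$, fewer than $r$ steps have relative
dimension less than $\dim Y$. This contradicts the previous paragraph.

\smallskip\noindent
{\it Step 3.} By Step 1, evaluation of $H^0(B)$ on $\xi$ has the same kernel and
cokernel as
\[
\Theta_\psi:W_B\longrightarrow\bigoplus_\alpha B_{P_\alpha},\qquad
w\longmapsto(\psi_\alpha(w_\alpha))_\alpha .
\]
This map depends linearly on $\psi$. Take $\psi$ general, so that its rank is the
largest in the family. Then every $\Theta_{\psi'}$ maps $\ker\Theta_\psi$ into the
image of $\Theta_\psi$. In other words, if $w\in\ker\Theta_\psi$ and
$(\lambda_\alpha)$ annihilates the image, then $\lambda_\alpha(w_\alpha)=0$ for every
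$\alpha$.

For $B=S$, statement (1) shows that $\Theta_\psi$ is injective or surjective. In
case $(a)$ this gives $\kappa(E)\leq\sum\delta(S)_+\leq f(E)$. It also proves the
last assertion, since the summands of a $G$-simple bundle are isomorphic.

In case $(b)$ we now know that $\Theta_\psi$ is injective for $F$ and surjective for
$Q$. Take $B=E$. If $F$ is the only maximal tight subsheaf and $\Theta_\psi$ is not
surjective, then its kernel lies in $H^0(F)$ by (2), so it is zero. If $F$ is the
only minimal one and $\Theta_\psi$ is not injective, then its image contains
$\bigoplus F_{P_\alpha}$ by (3). Since $W_E\to W_Q$ is onto by Step 1, $\Theta_\psi$ is
then surjective. In both cases $E$ has maximal rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose the theorem fails. By \eqref{betti} and Lemma \ref{coarse}, there is a
critical subquotient $E$ of some $\cH_q$ with $\kappa(E)>f(E)$. In case $(ii)$ we
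have $q<\min n_l$. Since $N(j)>s$, some $j_l$ tends to infinity.

Consider first the case $k=2$ with $j_2$ constant. As $a_1$ varies, $N(j-a)$
changes by a factor $1+o(1)$, while increasing $a_2$ multiplies it by at most
$j_2/(j_2+1)$. So at most one row $a_2=a$ of $\Delta$ is neither full nor empty. Full
rows are exact, so $\cH_q$ has the form
$\Lambda^c\Omega_1\otimes\Lambda^aV_2\otimes\cO(j-ae_2)$. All its constituents
have the same $b_1$. If $n_1=1$, it is a sum of copies of a line bundle, and cannot
give a counterexample. The case where $j_1$ is constant is symmetric. So we may
assume throughout that $\dim Y_\infty\geq2$.

\smallskip\noindent
{\it Step 1.} Choose a maximal chain of tight $G$-subbundles of $E$, and call its
successive quotients \emph{pieces}. They are $G$-simple, so they have maximal rank.
If they all had the same slope, then $E$ would have maximal rank too. So there are
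two pieces of different slopes.

Take any two such pieces, and any $l$ with $j_l\to\infty$. We claim that their
constituents include one with $b_l=0$ and one with $b_l=n_l$. Otherwise, by
\eqref{bott}, both slopes are integer multiples of $(j_l-1)/M$, or both of
$(j_l+1)/M$, for a constant $M$. Their difference is bounded, so it would be zero.

This is already a contradiction in case $(ii)$, and also when $k=2$ and one $j_l$
is constant. From now on $k=2$ and $j_1,j_2\to\infty$.

\smallskip\noindent
{\it Step 2.} The $b\leq(n_1,n_2)$ with $|b|\in\{q-1,q\}$ form a zigzag path. The
pieces are indecomposable as $G$-bundles, so by Proposition \ref{corners} they
occupy disjoint intervals of this path. If $(n_1,y)$ and $(x,0)$ both lie on the
path, then one of them is $(n_1,0)$. So by Step 1 the path runs from $(n_1,0)$ to
$(0,n_2)$, and any two pieces of different slopes contain one end each. A third
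piece would differ in slope from one of these two, and would contain neither end.
Hence there are exactly two pieces, $F\subseteq E$ and $Q=E/F$.

Since $f(E)<\kappa(E)\leq\delta(F)_++\delta(Q)_+$, we have $\delta(F)<0<\delta(Q)$.
By Lemma \ref{exact}$(a)$ the socle is not $E$, so it is $F$. The radical is then
nonzero. It meets the socle, so it is also $F$. If $F$ or $Q$ had only one summand
in Lemma \ref{split}, then $F$ would be the only minimal or the only maximal tight
subsheaf, contradicting Lemma \ref{exact}$(b)$. So each piece has the form
$U_1\otimes U_2\otimes S$, where the $U_l$ are irreducible representations of
$SL(V_l)$, not both trivial.

\smallskip\noindent
{\it Step 3.} We show that each piece has exactly two constituents. Say $U_1$ is
nontrivial. The center of a Levi subgroup grades the fiber by $b$, and it grades
$U_1$ in at least two degrees. Fix a value of $b_2$ that occurs. The corresponding
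part of the fiber is the tensor product of $U_1$ with a graded space, and it lives
in the degrees $b_1=c-1,c$, where $c=q-b_2$. So both degrees occur, $U_1$ has exactly
two graded parts, and the ratio of their dimensions is
$\binom{n_1}{c}/\binom{n_1}{c-1}=(n_1+1-c)/c$. This determines $c$, so only one value
of $b_2$ occurs.

The two intervals are adjacent, since otherwise $E=F\oplus Q$ would equal its socle.
The path has $n_1+n_2+1$ vertices, so $n_1+n_2=3$, say $(n_1,n_2)=(1,2)$. The
intervals are $\{(1,0),(1,1)\}$ and $\{(0,1),(0,2)\}$, with slopes
$(j_1-1)\binom{j_2+1}2$ and $(j_1+1)\binom{j_2}2$. Both are integer multiples of
$j_2/2$, and their difference is bounded. So they are equal, a contradiction.
\end{proof}

We can now decide for which products of two spaces the MRC holds for many points.
The case $\pr^1\times\pr^2$ is the one that arises in \cite{BH}.

\begin{corollary}\label{mrc}
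Let $\X$ be a set of $s\gg0$ general points in $\pr^{n_1}\times\pr^{n_2}$. Then
$\beta_{p,j}\beta_{p+1,j}=0$ for all $p$ and $j$ if and only if $n_1,n_2\leq2$.
\end{corollary}

\begin{proof}
By Theorems \ref{ghost} and \ref{main2}, it suffices to show that if $n_1,n_2\leq2$,
then for each $j$ at most one $v_{p,j}$ is nonzero. Extend $\delta$ additively to sets
of corners. From \eqref{bott} and the bounds that follow it, we get:
\begin{itemize}
\item if $b_2=0$, an inner corner $b$ or a linked pair $\{b,b+e_1\}$ has $\delta>0$;
\item if $b_2=n_2$, an outer corner $b$ or a linked pair $\{b,b+e_1\}$ has
$\delta\leq0$.
\end{itemize}
The same holds with the indices exchanged.

A \emph{string} is a connected component of the graph of links. The $\cH_p$ are direct
sums of bundles corresponding to strings, and we claim that each of these has
$f=\delta_+$. If not, there are a component $A$ of a closed subset with $\delta(A)>0$,
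and a component $A'$ of its complement with $\delta(A')<0$. By symmetry, let $A$ lie on
the side of larger $b_2$. The end of $A$ facing $A'$ is an outer corner, and the end of
$A'$ facing $A$ is an inner corner. So every value of $b_2$ on $A$ exceeds every value
on $A'$. Since $n_2\leq2$, either $b_2=n_2$ on $A$ or $b_2=0$ on $A'$. Both contradict
the signs above. Thus a string of level $p$ contributes only to $v_{p,j}$ if
$\delta>0$, and only to $v_{p-1,j}$ otherwise.

Inner and outer corners alternate along the boundary of $\Delta$. Two consecutive
corners that are not linked are, up to symmetry, an inner corner $(0,y)$ and an outer
corner $(2,y)$. The string of $(0,y)$ has $b_1=0$, level $y+1$ and $\delta>0$. The
string of $(2,y)$ has $b_1=n_1$, level $y+2$ and $\delta\leq0$. Both contribute only to
$v_{y+1,j}$. Hence all strings contribute to the same $v_{p,j}$.
\end{proof}

Two problems remain open.

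\begin{question}
Does every failure of $\nu(\Ix)=v(s;n_1,\ldots,n_k)$ for general non-degenerate points
come from a projection to one of the examples in Theorem \ref{family}? Is
$\beta_{p,j}=v_{p,j}$ for all $p$, $j$ and $s\gg0$ when $k\geq3$?
\end{question}

\end{document}
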